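# Speed limit for transitionless driving across a quantum critical point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast the $XY$ spin chain can be driven from the paramagnetic to the ferromagnetic ground state. For a ring of $N$ spins with sound velocity $v$ at the critical point, we prove that there is a sharp threshold at the time $T_*=N/2v$. An explicit modulation of the transverse field reaches the final ground state in the time $T_*+o(N)$, with a many-body fidelity that tends to unity. For $T<T_*$, the smallest attainable number of quasiparticles is asymptotically $N/2vT$, so that it jumps from one to zero at the threshold. For $1\ll vT\ll N$, the largest attainable fidelity is $\exp[-(\pi^2/16+o(1))N/vT]$. Uniform free-fermion counterdiabatic terms of finite range can improve these values only by raising $v$. For the Ising chain, the threshold is unchanged even if the field is controlled site by site.

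## I. Introduction

Many applications of quantum control require a ground state to be carried into a different phase in a short time. The obstacle is the critical point, where the gap closes. In the transverse-field Ising chain, a linear sweep of duration $T$ leaves a defect density proportional to $T^{-1/2}$, and a ring of $N$ spins needs $T\gg N^2$ to end in its ground state [1].

Transitionless quantum driving removes the excitations by adding a term to the Hamiltonian [2,3]. For the Ising and $XY$ chains this term is known exactly, but it is nonlocal [4,5]. Takahashi [4] reduced it to a nearest-neighbor form by keeping only the long-wavelength modes, and avoided its divergence by a "fixed-point" protocol that crosses the phase boundary at the isotropic point. The error in the many-body state was not estimated. Truncated and variational terms have since been studied extensively [5–8]. The divergence can also be removed by a singular schedule if the nonlocal terms are kept [9].

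A second approach is to optimize the schedule itself [10–13]. The best power law gives a density of order $\ln T/T$ [10]. Numerical optimal control indicates a minimal time proportional to $N$ [11], which is the order required by locality [14]. From optimized power laws and an estimate for the lowest mode, Wu, Nanduri, and Rabitz conjectured that the threshold for the Ising chain with coupling $J$ is $T=N/4J$ [12].

The strongest exact results concern circuits that alternate between the two terms of the Ising Hamiltonian. At depth $p<N/2$, the optimal defect density is $1/(2p+2)$ [15–17], and depth $N/2$ suffices to prepare the ground state at any field [18]. These results count layers with free rotation angles and do not determine the minimal time. For example, $N/2$ layers with the interaction angle $\pi/4$ take $\pi/2$ times as long as the conjectured threshold.

In the present paper, we solve the continuous-time problem to leading order. We prove the conjectured threshold for unrestricted schedules and extend it to the $XY$ chain. Below the threshold, we find the optimal number of defects and the optimal decay rate of the fidelity, including their constants. The optimal Hamiltonians have the nearest-neighbor form sought in Ref. [4]. They pass through an ordinary critical point, and the error is controlled for all modes together.

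We define the problem and state the results in Sec. II. Section III contains three facts about two-level systems. They are used to prove the lower bounds in Sec. IV and to construct the optimal protocols in Sec. V. We summarize in Sec. VI.

## II. Driving of the $XY$ chain

### A. Model

We consider a ring with an even number $N$ of spins,

$$
\hat H_0(t)=-\sum_{j=1}^N\left(J_x\sigma^x_j\sigma^x_{j+1}+J_y\sigma^y_j\sigma^y_{j+1}-h(t)\sigma^z_j\right). \tag{1}
$$

The couplings are fixed, with $J=J_x+J_y>0$ and $v=2(J_x-J_y)>0$. The initial state is the ground state at $h_i>J$. The target is the lowest state of the same parity at a field $h_f$ with $|h_f|<J$. A protocol is any real integrable function $h(t)$ on $[0,T]$.

After the Jordan-Wigner transformation, each pair of momenta $\pm q$ with $q=(2j+1)\pi/N\in(0,\pi)$ forms a two-level system [1,4]. In a suitable basis its Hamiltonian is

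$$
H_q=\left[m+2J(1-\cos q)\right]Z+v\sin q\,X=E\,(\cos\theta\,Z+\sin\theta\,X), \tag{2}
$$

where $m=2(h-J)$ and $X,Y,Z$ are Pauli matrices. The end points satisfy $m_i>0>m_f>-4J$.

For $m_f\le m\le m_i$ and $|q|\le\pi$, the energy $E$ vanishes only at $m=q=0$, where it has a cone. Hence

$$
E\ge C^{-1}(|m|+|q|),\qquad |\partial_m\theta|\le 1/E\le C/|q|. \tag{3}
$$

Throughout, $C$ denotes constants independent of $N$, $T$, and $q$. At $m=0$ we have $E=v|q|+O(|q|^3)$, so $v$ is the sound velocity.

Let $p_q=p_{-q}$ be the probability that the pair ends in the excited state of the final Hamiltonian. The mean number of quasiparticles and the fidelity are

$$
\mathcal N=\sum_{-\pi<q<\pi}p_q,\qquad F=\prod_{q>0}(1-p_q), \tag{4}
$$

and they satisfy $1-\mathcal N/2\le F\le e^{-\mathcal N/2}$. For $J_y=h_f=0$, $\mathcal N$ is the mean number of domain walls. We write $\mathcal N_{\min}$ and $F_{\max}$ for the infimum and supremum over protocols.

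The amplitude $\sqrt{p_q}$ is the trace distance between the evolved state and the ground state. It therefore obeys the triangle inequality when protocols are performed in succession.

### B. Auxiliary terms

The lower bounds apply to a wider class of drivings. We may let $J_x$ and $J_y$ depend on time, and add any translation-invariant terms that are quadratic in the fermions and have a fixed range. Then

$$
H_q(t)=d_x(q,t)X+d_y(q,t)Y+d_z(q,t)Z. \tag{5}
$$

Here $d_z$ is an even trigonometric polynomial in $q$, and $d_x,d_y$ are odd ones. We assume that their coefficients are bounded independently of $N$ and $T$, except for the constant term of $d_z$, which is arbitrary. In this class, $v$ denotes any positive constant such that

$$
\frac1T\int_0^T dt\,\left|\partial_q\boldsymbol d(0,t)\right|\le v. \tag{6}
$$

For example, the term $g(t)\sum_j(\sigma^x_j\sigma^y_{j+1}+\sigma^y_j\sigma^x_{j+1})$ of Ref. [4] gives the integrand $2\sqrt{(J_x-J_y)^2+4g^2}$.

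### C. Speed limit

We define

$$
T_*=\frac{N}{2v},\qquad \tau=\frac{T}{T_*}, \tag{7}
$$

and prove the following statements.

**(a) Above the threshold.** For every $2/3<\beta<1$ and $\epsilon>0$, there is an explicit protocol with $h_f\le h(t)\le h_i$ such that

$$
T=T_*+O(N^\beta),\qquad 1-F\le\mathcal N/2=O(N^{4/3-2\beta+\epsilon}). \tag{8}
$$

**(b) Below the threshold.** If $T\to\infty$ with $\tau\le1-\epsilon$ for a fixed $\epsilon>0$, then

$$
\mathcal N_{\min}=(1+o(1))\frac{N}{2vT}. \tag{9}
$$

In particular, $\limsup F_{\max}\le e^{-1/2}$.

**(c) Thermodynamic regime.** If $T\to\infty$ and $\tau\to0$, then

$$
-\ln F_{\max}=(1+o(1))\frac{\pi^2}{16}\frac{N}{vT}. \tag{10}
$$

The optima (9) and (10) are approached by smooth fields with $h_f\le h(t)\le h_i$. Both remain lower bounds for all drivings of Sec. II B.

**(d) Site-dependent control.** For the Ising chain, $J_y=0$, allow arbitrary transverse fields $h_j(t)$ and couplings $|J_j(t)|\le J$. There is a constant $\ell$, depending only on $h_i/J$ and $h_f/J$, such that

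$$
F\le\sin^2\frac{\pi(vT+\ell)}{N}\qquad\text{whenever } vT+\ell\le N/2. \tag{11}
$$

For the Ising chain, $v=2J$ and $T_*=N/4J$, which is the value conjectured in Ref. [12].

## III. Two-level system

### A. Adiabatic ramp

We first show that the vicinity of the critical point can be reached quickly. Let $m_0>0$ be small and let $m_0t_r\ge1$. We construct a smooth ramp from $m_i$ to $m_0$, of duration at most $t_r$, such that

$$
\sqrt{p_q}\le C_r\,\Omega_0^{-r},\qquad \Omega_0=t_r\sqrt{m_0(m_0+|q|)}, \tag{12}
$$

for every integer $r\ge1$.

Take $m=m_0(t_r/t)^2$ for $t_r\sqrt{m_0/m_i}\le t\le t_r$. As a function of $x=\ln t$, $\ln m$ is linear. We modify it smoothly on a unit interval of $x$ at each end, keeping it monotone, so that it is constant near the end points.

With $x$ as the time variable, the Hamiltonian is $\Omega(\cos\theta\,Z+\sin\theta\,X)$ with $\Omega=tE$. Every $x$ derivative of $m$ is $O(m)=O(E)$. All derivatives of $\theta$ and $\ln\Omega$ are therefore bounded. Equation (3) and $t\le t_r$ give

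$$
\Omega\ge C^{-1}\left[m_0t_r^2/t+(m_0+|q|)t\right]=2C^{-1}\Omega_0\cosh(x-x_0) \tag{13}
$$

for some $x_0$.

We now use Berry's iteration [19]. In the adiabatic frame, the Hamiltonian is $\Omega Z-\theta'Y/2$. After a constant rotation about the $z$ axis, it has the original form with

$$
\Omega_1=\sqrt{\Omega^2+\theta'^2/4},\qquad \theta_1=\arctan(\theta'/2\Omega).
$$

By induction, $\Omega_r\ge\Omega$, the derivatives of $\ln\Omega_r$ are bounded, and $\theta_r$ and its derivatives are $O(\Omega^{-r})$. For $r\ge1$, $\theta_r$ vanishes near both ends, so all the frames share their initial and final eigenstates.

The transition amplitude is thus at most $\frac12\int|\theta_r'|dx$, and Eq. (13) gives Eq. (12). The same construction, reversed in time, leads from $-m_0$ to $m_f$.

### B. Extremal profiles

Two line shapes will be optimal. For $c=0$ and $c=\pi/2$, we define

$$
f_c(\kappa)=\frac{c}{\sin c}\,\frac{\sin\omega}{\omega},\qquad \omega=\sqrt{\kappa^2+c^2}, \tag{14}
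$$

where $f_0=\sin\kappa/\kappa$. We also set $\Phi(x)=-\ln(1-x^2)$ and $\kappa_j=(j+\frac12)\Delta$ for integer $j$, with $0<\Delta<\pi$.

Let $a(\kappa)$ be an even entire function with $a(0)=1$ and $|a(\kappa)|\le e^{|\mathrm{Im}\,\kappa|}$. Then

$$
\Delta\sum_j|a(\kappa_j)|^2\ge\pi,\qquad \int|a|^2d\kappa\ge\pi, \tag{15}
$$

$$
\int\Phi(|a|)\,d\kappa\ge\frac{\pi^3}{4}. \tag{16}
$$

Equality holds for $f_0$ in Eq. (15) and for $f_{\pi/2}$ in Eq. (16). The first result is classical. The second is a continuum counterpart of the extremal problem for polynomials with a zero on the unit circle [20]. We prove both directly.

If $\tilde a(\kappa)=\int_{-\sigma}^{\sigma}\phi(s)e^{i\kappa s}ds$ with $\phi\in L^2$ and $\sigma\Delta\le\pi$, Parseval's identity and the Schwarz inequality give

$$
\Delta\sum_j|\tilde a(\kappa_j)|^2=\int|\tilde a|^2d\kappa=2\pi\int|\phi|^2ds\ge\frac\pi\sigma|\tilde a(0)|^2. \tag{17}
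$$

By the Paley-Wiener theorem, this applies to $\tilde a=a(\kappa)f_0(\epsilon\kappa)$ with $\sigma=1+\epsilon$. Since $|\tilde a|\le|a|$ on the real axis, the limit $\epsilon\to0$ gives Eq. (15). For $f_0$ itself, $\phi$ is constant and equality holds.

For Eq. (16), we set $c=\pi/2$ and $f=f_c$, and introduce the entire function

$$
b(\kappa)=\cos\omega-i\kappa\frac{\sin\omega}{\omega}.
$$

It satisfies

$$
b(\kappa)b(-\kappa)=1-f^2,\qquad b(-\kappa)-b(\kappa)=\frac{2i\kappa}{c}f. \tag{18}
$$

On the real axis $|b|^2=1-f^2$, so the only real zero of $b$ is the simple zero at the origin.

There are no zeros in the upper half plane. Indeed, $b=y+iy'$, where $y=\cos\omega$ is even and has only the real zeros $\kappa^2=\pi^2n(n+1)$, $n\ge0$. Its product expansion gives $\mathrm{Im}(y'/y)<0$ in the upper half plane, and hence $\mathrm{Re}(b/y)>1$.

For large $|\kappa|$ in the closed upper half plane,

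$$
b(\kappa)e^{i\kappa}=1-\frac{ic^2}{2\kappa}+O(|\kappa|^{-2}). \tag{19}
$$

Integrating $\ln(be^{i\kappa})$ around a large half disk gives $\int\ln|b|\,d\kappa=-\pi c^2/2$. Thus $\int\Phi(f)d\kappa=\pi c^2=\pi^3/4$.

Next, let $\tilde a=a(\lambda\kappa)f_0((1-\lambda)\kappa)$ with $0<\lambda<1$. Convexity gives

$$
\Phi(|\tilde a|)\ge\Phi(\mathrm{Re}\,\tilde a)\ge\Phi(f)+\Phi'(f)\,\mathrm{Re}(\tilde a-f).
$$

The difference $\tilde a-f$ is even, vanishes at least doubly at the origin, and is $O(e^{|\mathrm{Im}\,\kappa|}/|\kappa|)$. By Eq. (18),

$$
\int\Phi'(f)(\tilde a-f)\,d\kappa=\frac{2c}{i}\int\frac{\tilde a-f}{\kappa\,b(\kappa)}\,d\kappa=0.
$$

The last integral vanishes because its integrand is analytic and $O(|\kappa|^{-2})$ in the closed upper half plane. Hence

$$
\lambda^{-1}\int\Phi(|a|)d\kappa\ge\int\Phi(|\tilde a|)d\kappa\ge\pi^3/4,
$$

and $\lambda\to1$ proves Eq. (16).

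### C. Pulse design

Let $V_u(\kappa)$ be the propagator of $\kappa X+u(s)Z$ over $0\le s\le1$. For $M>0$, let $\mathcal A_u(\kappa)$ be the amplitude for going from the ground state of $\kappa X+MZ$ to the excited state of $\kappa X-MZ$. We show that, for every $M$ and both values of $c$, there is a real $u\in L^2[0,1]$ such that

$$
|\mathcal A_u(\kappa)|=\frac{M\,|f_c(\kappa)|}{\sqrt{\kappa^2+M^2}}\qquad\text{for all real }\kappa. \tag{20}
$$

The final excited state is $Z$ applied to the initial ground state. Writing $V_u=V_0+i(V_xX+V_yY+V_zZ)$, we find

$$
\mathcal A_u=-\frac{MV_0+\kappa V_y}{\sqrt{\kappa^2+M^2}}+iV_z. \tag{21}
$$

It therefore suffices to arrange $V_z=0$ and $MV_0+\kappa V_y=Mf_c$.

We obtain $u$ as a limit of pulse trains, using the following theorem of quantum signal processing (Theorem 3 of Ref. [21]). Let $P$ and $\tilde Q$ be complex polynomials in $x=\cos\xi$, of degrees at most $n$ and $n-1$, with the parities of $n$ and $n-1$. If $|P|^2+(1-x^2)|\tilde Q|^2=1$ on $[-1,1]$, there are angles $|\varphi_j|\le\pi/2$ such that

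$$
\begin{pmatrix}P&i\tilde Q\sin\xi\\ i\tilde Q^*\sin\xi&P^*\end{pmatrix}
=\pm e^{-i\varphi_nZ}e^{-i\xi X}\cdots e^{-i\varphi_1Z}e^{-i\xi X}e^{-i\varphi_0Z}. \tag{22}
$$

This theorem, together with Fejér-Riesz factorization, also underlies the circuit results of Refs. [16–18]. Here we need in addition that the angles are small, so that a continuous-time limit exists. For this we use the idea of the nonlinear Plancherel identity [22].

*Polynomials.* Take $n>\max(M,2)$ and set

$$
\mu=M/n,\qquad \rho=\sqrt{1-\mu^2},\qquad D=1-\rho^2x^2=\sin^2\xi+\mu^2x^2.
$$

With the Chebyshev polynomial $\mathcal U_n(\cos\alpha)=\sin[(n+1)\alpha]/\sin\alpha$, define

$$
S(x)=\frac{\mathcal U_n(x\cos\alpha_0)}{\mathcal U_n(\cos\alpha_0)},\qquad \alpha_0=\frac{c}{n+1}.
$$

Then $S(1)=1$ and $|S|\le1$ on $[-1,1]$. For $c=\pi/2$, this follows from $|\mathcal U_n(\cos\alpha)|\le1/|\sin\alpha|$. All zeros of $S$ lie in $(-1,1)$, so $S\ge1$ for $x\ge1$. Its leading coefficient is $O(2^n/n)$, and $S(\cos(\kappa/n))\to f_c(\kappa)$ as $n\to\infty$.

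It follows that

$$
G(x)=1+\mu^2x^2\,\frac{1-S^2}{1-x^2}
$$

is an even polynomial of degree $2n$ with $G\ge1$ on the real axis. Substitute $\rho x=\cos\chi$. The Fejér-Riesz theorem gives $G=|g(e^{-2i\chi})|^2$, where $g(z)=\sum_{j=0}^ng_jz^j$ is real, has no zeros in $|z|\le1$, and has $g_0>0$.

Consequently $g(1)>0$ and $|g_n|\le g_0$. Also $g_0\ge1$, since $\ln g_0$ is the mean of $\frac12\ln G$ over $\chi$. We write

$$
e^{in\chi}g(e^{-2i\chi})=A(x)+i\sin\chi\,Q(x),\qquad G=A^2+DQ^2.
$$

The real polynomials $A$ and $Q$ have the parities of $n$ and $n-1$. Their coefficients of $x^n$ and $x^{n-1}$ are $2^{n-1}\rho^n(g_0+g_n)$ and $2^{n-1}\rho^{n-1}(g_0-g_n)$, respectively.

At $x=1/\rho$ we have $D=0$ and $G=S^2$. Both $A$ and $S$ are positive there, so they are equal. By parity they are also equal at $-1/\rho$, and $B=(S-A)/D$ is a polynomial. We choose

$$
V_0=A+\mu^2x^2B,\quad V_x=-Q\sin\xi,\quad V_y=\mu xB\sin\xi,\quad V_z=0. \tag{23}
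$$

These functions satisfy

$$
\mu xV_0+V_y\sin\xi=\mu xS,\qquad V_0\sin\xi-\mu xV_y=A\sin\xi. \tag{24}
$$

Squaring and adding gives

$$
D(V_0^2+V_x^2+V_y^2)=\mu^2x^2S^2+(1-x^2)G=D.
$$

Thus Eq. (22) applies with $P=V_0$ and $\tilde Q=-Q-i\mu xB$.

*Size of the angles.* Take the expectation value of Eq. (22) in the state with $X=1$, and compare the coefficients of $e^{-in\xi}$. The right-hand side gives $\pm\prod_j\cos\varphi_j$. The left-hand side is $V_0+iV_x$ and gives

$$
\tfrac12(g_0+g_n)\rho^{n-2}+\tfrac12(g_0-g_n)\rho^{n-1}-O(n^{-3})\ge1-\frac{M^2}{2n}-O(n^{-2}).
$$

The sign in Eq. (22) is therefore positive for large $n$. Since $\cos\varphi\le e^{-\varphi^2/2}$,

$$
\sum_{j=0}^n\varphi_j^2\le\frac{M^2}{n}+O(n^{-2}). \tag{25}
$$

*Continuous-time limit.* Set $u_n(s)=n\varphi_j$ for $(j-1)/n<s<j/n$. The propagator $V_{u_n}(\kappa)$ differs from the product (22) at $\xi=\kappa/n$ by at most $|\varphi_0|+|\kappa|\sum_j|\varphi_j|/n$, which tends to zero. By Eq. (25), a subsequence of $u_n$ converges weakly in $L^2$ to a function $u$.

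The Dyson series is

$$
V_u=\sum_{k\ge0}(-iZ)^k\int_{0<s_1<\dots<s_k<1}u(s_1)\cdots u(s_k)\,e^{-i\kappa\Lambda X}\,d^ks, \tag{26}
$$

where $\Lambda=s_1-(s_2-s_1)+\dots\pm(1-s_k)$. Each term is continuous under weak convergence and is bounded by $\|u\|_2^k/k!$. Hence $V_{u_n}(\kappa)\to V_u(\kappa)$. Multiplying the first identity of Eq. (24) by $n$ and taking the limit gives $MV_0+\kappa V_y=Mf_c$. This proves Eq. (20).

*Smoothing.* For a function of $\kappa$, we use the norm

$$
\|f\|_\Delta=\sup_{\kappa\in\mathbb R}|f(\kappa)|+\Big(\Delta\sum_j|f(\kappa_j)|^2\Big)^{1/2}.
$$

For $\|\tilde u-u\|_2\le1$, we claim that

$$
\|\mathcal A_{\tilde u}-\mathcal A_u\|_\Delta\le C_M\|\tilde u-u\|_2, \tag{27}
$$

uniformly in $\Delta<\pi$. The supremum is at most $\|\tilde u-u\|_1$ by unitarity.

For the sum, the difference of the $k$th terms in Eq. (26) consists of $k$ terms, each with one factor $(\tilde u-u)(s_j)$. Since $\partial\Lambda/\partial s_j=\pm2$, Plancherel's theorem in that variable bounds the $L^2(d\kappa)$ norm of each term by

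$$
C\|\tilde u-u\|_2\,\frac{(\|u\|_1+\|\tilde u\|_1)^{k-1}}{(k-1)!}.
$$

These bounds are summable. Since $|\Lambda|\le1$, Eq. (17) applies to the matrix elements of $V_{\tilde u}-V_u$ and converts the integral into the sum. This proves Eq. (27).

We may thus approximate Eq. (20) as closely as we wish with a smooth $\tilde u$ that equals $M$ near $s=0$ and $-M$ near $s=1$.

## IV. Lower bounds

### A. Uniform driving

Consider any sequence of drivings of Sec. II B with $T\to\infty$ and $\tau\le1-\epsilon$. We put $\kappa=vTq$. The allowed momenta become the points $\kappa_j$ with $\Delta=\pi\tau$, and Eq. (4) reads

$$
\tau\mathcal N=\frac\Delta\pi\sum_qp_q,\qquad -\tau\ln F=\frac{\Delta}{2\pi}\sum_q\Phi(\sqrt{p_q}). \tag{28}
$$

The propagator $U_q$ of Eq. (5) is an entire function of $q$. For complex $q$, its norm is at most $\exp\int_0^T|\mathrm{Im}\,\boldsymbol d(q,t)|dt$. The vector $\boldsymbol d(0,t)$ is real and drops out of this bound, however large the field is. Taylor expansion and Eq. (6) give

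$$
\|U_{\kappa/vT}\|\le\exp\left(|\mathrm{Im}\,\kappa|+C|\kappa|^2/T\right)\qquad(|\kappa|\le vT). \tag{29}
$$

By Montel's theorem, every subsequence has a further subsequence along which $\langle\downarrow|U_{\kappa/vT}|\downarrow\rangle$ converges locally uniformly to an entire function $a(\kappa)$, and $\Delta$ converges to some $\Delta_0<\pi$. The limit satisfies $|a|\le e^{|\mathrm{Im}\,\kappa|}$. It is even because $ZH_qZ=H_{-q}$. Since $H_{q=0}$ is diagonal, $|a(0)|=1$, and we may remove a constant phase to set $a(0)=1$.

Because $m_i>0>m_f$, both the initial ground state and the final excited state tend to $|\downarrow\rangle$ as $q\to0$. This is the only property of the end points that we use. It gives $p_q\to|a(\kappa)|^2$, locally uniformly in $\kappa$.

All terms in Eq. (28) are nonnegative, so Fatou's lemma applies. We use the sum in Eq. (15) if $\Delta_0>0$, and the integral if $\Delta_0=0$. In both cases,

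$$
\liminf\tau\mathcal N\ge1.
$$

For $\tau\to0$, Eq. (16) gives in the same way

$$
\liminf(-\tau\ln F)\ge\pi^2/8.
$$

These are the lower bounds in Eqs. (9) and (10).

The argument covers the fixed-point protocol of Ref. [4] whenever it connects the two phases. That protocol avoids the divergence, but it is still subject to the speed limit.

### B. Site-dependent driving

Without translation invariance, we compare two boundary conditions, as was done for circuits in Ref. [15].

Write the Hamiltonian as $\frac14\sum_{ab}K_{ab}(t)\gamma_a\gamma_b$ with Majorana operators $\gamma_a$ and periodic boundary conditions. Let $K^\phi$ be obtained by multiplying each element that connects sites displaced by $r$ by $e^{i\phi r}$. The value $\phi=\pi/N$ is gauge equivalent to the antiperiodic condition of the physical sector.

In the Ising chain, different bonds couple disjoint pairs of Majorana operators, and the fields do not contribute to $\partial_\phi K^\phi$. Hence $\|\partial_\phi K^\phi\|\le2J=v$. The one-particle propagator $W^\phi$ then satisfies $\|\partial_\phi W^\phi\|\le vT$.

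Let $P_i^\phi$ and $P_f^\phi$ be the negative-energy projectors of the initial and final Hamiltonians. The norms of their $\phi$ derivatives are at most $\ell_{i,f}=\frac12\max_q|\partial_q\theta(m_{i,f},q)|$. We set $\ell=\ell_i+\ell_f$. The evolved projector $P^\phi=W^\phi P_i^\phi W^{\phi\dagger}$ has $\|\partial_\phi P^\phi\|\le vT+\ell_i$.

The largest principal angle between two subspaces, $\arcsin\|P-P'\|$, is a metric [23]. Therefore

$$
\Theta(\phi)=\arcsin\|P^\phi-P_f^\phi\|
$$

changes at a rate of at most $vT+\ell$.

We use two consequences of the Bloch-Messiah decomposition [24]. Pure Gaussian states of opposite parity have $\Theta=\pi/2$, and the squared overlap of any two pure Gaussian states is at most $\cos^2\Theta$.

At $\phi=0$, the unpaired mode $q=0$ is empty in the initial ground state and occupied in the final one, while $q=\pi$ is empty in both. The evolution conserves parity, so $\Theta(0)=\pi/2$. Thus

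$$
\Theta(\pi/N)\ge\frac\pi2-\frac{\pi(vT+\ell)}{N},
$$

which proves Eq. (11).

## V. Optimal protocols

### A. Above the threshold

The protocol has three steps.

1. Ramp from $m_i$ to $m_0$ as in Sec. III A.
2. Switch suddenly to the critical field, $m=0$, and wait for the time $T_*$.
3. Switch suddenly to $-m_0$ and ramp to $m_f$.

During the wait, the Bloch vector of the pair $q$ precesses about the critical axis $\theta(0)$. The angle of precession is

$$
2ET_*=Nq+O(Nq^3)=(2j+1)\pi+O(Nq^3). \tag{30}
$$

All long-wavelength pairs therefore make a half turn at the same time. A half turn sends the direction $\theta(m_0)$ to $2\theta(0)-\theta(m_0)$, which is close to $\theta(-m_0)$.

In the continuum theory, this is the Kramers-Wannier map $m\to-m$. The mechanism is related to the revivals of conformal field theory [25], and to the creation of Greenberger-Horne-Zeilinger states in open chains with engineered couplings [26].

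There are two errors in the second step. The first comes from the remainder in Eq. (30). By Eq. (3), the Bloch vector lies within an angle $Cm_0/q$ of the axis. The remainder thus displaces it by at most $C(m_0/q)\min(1,Nq^3)$.

The second error is the asymmetry

$$
|\theta(m_0)+\theta(-m_0)-2\theta(0)|=|\arctan(y+z)+\arctan(y-z)-2\arctan y|,
$$

where $y=(2J/v)\tan(q/2)$ and $z=m_0/(v\sin q)$. The expression inside the right-hand bars vanishes at $y=0$, and its $y$ derivative is at most $2z$ in magnitude. The asymmetry is therefore at most $2yz\le Cm_0$ for $q\le\pi/2$. For $q>\pi/2$, the same bound follows from Eq. (3).

Adding the errors of the two ramps, we obtain

$$
\sqrt{p_q}\le Cm_0\left[1+\min(q^{-1},Nq^2)\right]+C_r(m_0t_r)^{-r}.
$$

We square and sum over $q$, splitting the sum at $q=N^{-1/3}$. The result is

$$
\mathcal N\le Cm_0^2N^{4/3}+C_rN(m_0t_r)^{-2r}. \tag{31}
$$

Choose $t_r=N^\beta$ and $m_0=N^{-\beta+\epsilon/2}$, where we may assume that $\epsilon$ is small. The second term is negligible for large $r$, and the total time is at most $T_*+2t_r$. This proves statement (a).

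### B. Below the threshold

We now replace the wait by the pulse of Sec. III C. Fix a small $\delta>0$, a number $M\ge1/\delta$, and a smooth pulse $\tilde u$. Set $\lambda=1-2\delta$ and $m_0=M/\lambda T$.

The two ramps take a time $t_r=\delta T$ each. Between them we apply

$$
m(t)=\frac{1}{\lambda T}\,\tilde u\!\left(\frac{t}{\lambda T}\right),\qquad 0\le t\le\lambda T. \tag{32}
$$

For large $T$, the whole field is smooth and lies between $h_f$ and $h_i$. It does not depend on $N$.

We regard $\sqrt{p_q}$ as a function of $\kappa=vTq$, set to zero for $|q|>\pi$. Its distance from $|f_c(\kappa)|$ in the norm $\|\cdot\|_\Delta$ has four contributions. The following estimates are uniform in $\Delta<\pi$.

*Ramps.* Equation (12) with $r=2$ bounds their amplitudes by $C/[\delta^2M(M+|\kappa|)]$. The norm of this function is at most $C/(\delta^2M^{3/2})$.

*Lattice corrections.* In the time $s=t/\lambda T$, the Hamiltonian (2) tends to $\lambda\kappa X+\tilde u(s)Z$, locally uniformly in $\kappa$. The ground states at $\pm m_0$ converge in the same way. The modulus of the amplitude for the middle step therefore tends to $|\mathcal A_{\tilde u}(\lambda\kappa)|$.

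To control large $\kappa$, note that the angle between the Bloch vector and the instantaneous ground state grows no faster than $|\dot\theta|$. By Eq. (3), the amplitude is at most $C\int|\dot m|dt/|q|\le C_{\tilde u}/|\kappa|$, and its limit obeys the same bound. The convergence therefore holds in $\|\cdot\|_\Delta$.

*Smoothing.* By Eq. (27), replacing $\tilde u$ by $u$ costs at most $C_M\|\tilde u-u\|_2$.

*Finite $M$ and $\delta$.* By Eq. (20), $|\mathcal A_u(\lambda\kappa)|$ tends to $|f_c(\kappa)|$ locally uniformly as $M\to\infty$ and $\delta\to0$. It is bounded by $C/|\kappa|$, so it also converges in $\|\cdot\|_\Delta$.

We choose $\delta$, $M$, $\tilde u$, and $T$ in this order. This gives a family of protocols with

$$
\big\|\sqrt p-|f_c|\big\|_\Delta\to0\qquad(T\to\infty). \tag{33}
$$

For $c=0$, Eq. (28) and the equality case of Eq. (15) give $\tau\mathcal N\to1$. This completes the proof of statement (b).

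For statement (c), we take $c=\pi/2$ and $\Delta\to0$. On $|\kappa|\ge\eta>0$, the function $|f_c|$ is bounded away from one. There we may use $|\Phi(x)-\Phi(y)|\le C_\eta|x-y|(x+y)$. Together with Eq. (33) and the Schwarz inequality, it shows that this part of $\Delta\sum_q\Phi(\sqrt{p_q})$ tends to $\int_{|\kappa|\ge\eta}\Phi(f_c)d\kappa$.

It remains to control the logarithmic singularity at $\kappa=0$. For large $T$, the amplitude for ending in the ground state is analytic in $|\kappa|<2$. It is uniformly bounded there by Eq. (29), and it vanishes at $\kappa=0$. By Eq. (33), each of its limits has modulus $\sqrt{1-f_c^2}$ on the real axis. Such a limit has a simple zero at the origin and no other real zero.

Montel's theorem then gives $1-p_q\ge\kappa^2/C$ for $|\kappa|\le1$ and large $T$. In the limit, the points with $|\kappa_j|<\eta$ contribute at most $C\eta|\ln\eta|$. Letting $\eta\to0$, we obtain

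$$
-\tau\ln F\to\frac1{2\pi}\int\Phi(f_{\pi/2})\,d\kappa=\frac{\pi^2}{8},
$$

which completes the proof of statement (c).

## VI. Summary

We have determined the minimal time for driving the $XY$ chain across its critical point. It is $N/2v$ to leading order, and it is attained by two short ramps separated by a wait at the critical field. At shorter times, the optimal defect density is $1/2vT$. In the thermodynamic regime, the optimal fidelity decays with the exponent $\pi^2N/16vT$.

The couplings enter these results only through the sound velocity, and the end points do not enter at all. The two optimization problems have different solutions. The spectrum $f_0^2$ minimizes the number of defects, whereas the Rabi line shape $f_{\pi/2}^2$ maximizes the fidelity.

The lower bounds constrain only the final state, so they apply in particular to drivings that follow the instantaneous ground state. Our optimal protocols do not follow it near the critical point. They create excitations and remove them again.

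Several questions remain open. Statements (a)–(c) are asymptotic. We have not shown that the fidelity can be exactly one at finite $N$, and we have not estimated the rates of convergence in Eqs. (9) and (10). At fixed $0<\tau<1$, we have bounded the optimal fidelity but not determined it. Finally, the proofs use the free-fermion structure. They do not cover interacting auxiliary terms or the Lipkin-Meshkov-Glick model, which was also studied in Ref. [4].
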